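# A short proof, and a correction, of the Giudici–Li structure theorems for edge-primitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giudici and Li reduced the study of finite edge-primitive graphs to the vertex-primitive and vertex-biprimitive cases, and then listed the possible O'Nan–Scott types in those cases. We prove the reduction theorem from a single observation about equivariant maps, and give a short direct determination of the types. The original list of types turns out to be incomplete: twisted wreath type does occur on the edges of graphs that are not complete bipartite. We prove the corrected list and construct examples of the missing case.

## 1. Introduction

Graphs are finite, simple and connected. A graph Γ = (V, E) with G ≤ Aut(Γ) is *G-edge-primitive* if G is primitive on E. Stars and cycles of prime length are the *trivial* examples. We use the following terminology from [GL].

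- A transitive group is *biprimitive* if it is imprimitive and every nontrivial block system has exactly two parts.
- Γ is *G-locally imprimitive* if each vertex stabiliser $G_v$ is imprimitive on the neighbours of v.
- For a G-invariant partition 𝓑 of V, the *quotient* $\Gamma_{\mathcal B}$ has vertex set 𝓑, two blocks being adjacent if an edge of Γ joins them. Γ is a *spread* of $\Gamma_{\mathcal B}$ if that edge is always unique.
- Cos(G, H, HgH) is the graph on the right cosets of H in which Hx and Hy are adjacent when $xy^{-1}\in HgH$. A G-arc-transitive graph has this form, with $H=G_v$ and g any element reversing an edge at v.

The general structure theory of these graphs is due to Giudici and Li [GL]; we use the numbering of the arXiv version. It consists of two theorems. The first is the following reduction, [GL, Theorem 1.1].

**Theorem A.** *Let Γ be a nontrivial G-edge-primitive graph. Then G is arc-transitive, and one of the following holds.*

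1. *G is primitive on V.*
2. *G is biprimitive on V.*
3. *Γ is a spread of a G-edge-primitive, G-locally imprimitive graph, which may be chosen to satisfy (1) or (2).*

*Conversely, every G-edge-primitive, G-locally imprimitive graph Σ is a quotient of a G-edge-primitive graph with more vertices and with an equivalent action of G on edges.*

The second theorem concerns the eight types of primitive groups, recalled in Section 3. It refers to the following *diagonal construction*, [GL, Construction 5.6].

For a partition 𝒫 of {1, …, k}, let D(𝒫) ≤ $T^k$ consist of the tuples that are constant on each part. Let G have type SD or CD, with socle $N=T^k$ and point stabiliser L, and choose coordinates so that N ∩ L = D(𝒫). Suppose a subgroup G⁺ of index two preserves distinct partitions 𝒫₁ and 𝒫₂, which are interchanged by G and have join 𝒫₁ ∨ 𝒫₂ = 𝒫. The construction produces Cos(G, H, HgH), where $H=\mathbf N_G(D(\mathcal P_1))$ and g ∈ L ∖ G⁺.

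**Theorem B.** *Let Γ be a nontrivial G-edge-primitive graph, with G of type X on E. Suppose G is primitive or biprimitive on V. In the first case put G⁺ = G. In the second case Γ is bipartite, and G⁺ denotes the subgroup fixing both halves. Then one of the following holds.*

1. *Γ = $K_{n,n}$.*
2. *X ∈ {AS, PA}, and G is primitive of type X on V.*
3. *X ∈ {AS, PA}, G is biprimitive on V, and G⁺ is primitive of type X on each half.*
4. *X ∈ {SD, CD}, Γ is bipartite and arises from the diagonal construction, and G⁺ is primitive of type CD on each half.*
5. *X = TW, and G⁺ is primitive of type SD or CD on each of its vertex orbits.*

Theorem 1.2 of [GL] is this statement without case (5). In that form it is false.

**Theorem C.** *There are nontrivial G-edge-primitive graphs, not complete bipartite, with G of type TW on edges, as follows.*

- *(a) For every finite nonabelian simple group T, there is one with $|T|^{|T|-1}$ vertices and valency 2|T|, with G primitive of type SD on vertices.*
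- *(b) There is one with $2\cdot168^{105}$ vertices and valency $168^{15}$, with G biprimitive on vertices and G⁺ of type CD on each half.*

### Previous proofs and what is new

The only earlier proofs I know are those in [GL]. Later work, such as [Lu] and [GK], quotes the results.

For Theorem A, [GL] first proves vertex-transitivity, then proves arc-transitivity by a stabiliser argument, and obtains the converse by a coset graph calculation. Here one orientation argument replaces the two transitivity lemmas, and the converse follows by splitting vertices. The quotient step is essentially that of [GL].

For the types, [GL] goes through the possible edge actions in a chain of more than a dozen statements, many of which also cover quasiprimitive groups. We instead show at the outset that the edge action of G and the vertex action of G⁺ have the same unique, nonabelian, minimal normal subgroup. This settles HA, HS, HC and AS together. It also removes the separate analyses of how G⁺ permutes the simple factors in types SD, CD, PA and TW. Three short arguments then finish the proof. For X ≠ TW the conclusion is exactly that of [GL].

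Case (5) of Theorem B, and Theorem C, appear to be new. We do not treat the edge-quasiprimitive results of [GL], or its classification for socle PSL(2, q). No result of [GL] is used below.

## 2. Proof of Theorem A

The fibres of an equivariant map form an invariant partition. So edge-primitivity gives:

> (∗) Every G-equivariant map from E to a G-set is injective or constant.

Note that Γ has a vertex of valency at least 3. Otherwise it is a path or a cycle; but an edge-transitive path is a star, and an edge-primitive cycle has prime length.

**Arc-transitivity.** Suppose G is not arc-transitive. Then an orbit on arcs orients each edge in exactly one way, giving equivariant maps tail, head: E → V. Neither is constant, because Γ is not a star. By (∗) both are injective, so every valency is at most 2, a contradiction.

Thus G is arc-transitive and Γ is regular of valency d ≥ 3. Each vertex is the intersection of two edges, so G is faithful on E.

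**The quotient.** Suppose (1) and (2) fail. Among the nontrivial block systems on V with at least three parts, choose 𝓑 with the fewest parts. Then G is primitive or biprimitive on 𝓑.

By connectivity some edge, and hence every edge, joins two different blocks. The map sending an edge to this pair of blocks is not constant, since |𝓑| ≥ 3. By (∗) it is an equivariant bijection onto the edges of $\Gamma_{\mathcal B}$. So Γ is a spread of $\Gamma_{\mathcal B}$, on which G is faithful and edge-primitive.

Sort the edges leaving a block B by their end in B. This gives a $G_B$-invariant partition into |B| > 1 classes of size d > 1. Hence $\Gamma_{\mathcal B}$ is G-locally imprimitive.

**The converse.** A locally imprimitive graph Σ has no vertex of valency at most 2. So it is nontrivial, and therefore G-arc-transitive. Let C be a nontrivial block for $G_\alpha$ on the set of arcs starting at a vertex α. That set is a block for G on arcs, so C is one too.

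Define Γ by taking the images of C under G as vertices. For each edge {β, γ} of Σ, join the image containing (β, γ) to the image containing (γ, β). Sending each image of C to the common starting vertex of its arcs exhibits Σ as a quotient of Γ. This map is equivariant, bijective on edges, and not injective on vertices.

Finally, Γ has valency |C| > 1, so the map sending an edge to its connected component is not injective. By (∗) it is constant, and Γ is connected. ∎

## 3. Standard facts on primitive groups

A nontrivial normal subgroup of a primitive group is transitive. Two transitive permutation groups that centralise each other are both regular.

Let $N=T_1\times\dots\times T_k$, with each $T_i$ isomorphic to a nonabelian simple group T. A subgroup of N is *subdirect* if it projects onto every $T_i$.

**Scott's lemma** [Sc, p. 328]. *A subdirect subgroup of N is a direct product of full diagonal subgroups of the groups $\prod_{i\in I}T_i$, where I runs over a partition of {1, …, k}.*

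We call these diagonal subgroups *strips*, and |I| the *length* of a strip. In particular, the subgroups of $T^k$ containing {(t, …, t) : t ∈ T} are exactly the groups D(𝒫).

**The O'Nan–Scott theorem** ([LPS], with the type names of [Pr]). *Let Y be a finite primitive group and ω a point. Types HA, HS and HC are those in which Y has an abelian minimal normal subgroup or two minimal normal subgroups. Otherwise Y has a unique minimal normal subgroup N, of the form above. If k = 1, the type is AS. If k ≥ 2, exactly one of the following holds.*

- *PA: $N_\omega=R_1\times\dots\times R_k$ with $1<R_i<T_i$.*
- *SD or CD: $N_\omega$ is subdirect, with all strips of length at least 2. The type is SD if there is one strip, and CD otherwise.*
- *TW: $N_\omega=1$, and the normaliser of $T_i$ in $Y_\omega$ induces on $T_i$ a group containing Inn($T_i$).*

## 4. Proof of Theorem B

Assume Γ is not complete bipartite. Fix an edge e = {u, v} and put $L=G_e$. By Section 2, Γ has valency at least 3, and some g ∈ L interchanges u and v.

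Suppose for the moment that G is biprimitive. Every edge joins the two parts of a nontrivial block system, so these parts form the bipartition. A block for G⁺ within a half is a block for G, so G⁺ is primitive on each half. It is also faithful on each half: a nontrivial kernel on one half would be transitive on the other, making Γ complete bipartite. The element g interchanges the two actions, so they have the same type.

In both cases, then, G⁺ is a primitive permutation group on $\Delta=v^{G^+}$, and it suffices to study this action.

### The common minimal normal subgroup

Let N be a minimal normal subgroup of G contained in G⁺. It is transitive on E and on Δ. Since $|N:N_v|\le|V|<|E|=|N:N_e|$, we have

$$|N_v|>|N_e|. \tag{1}$$

If $N_e\le K\le N$ and L normalises K, then K = KL ∩ N. So the maximality of L gives:

> (†) No subgroup strictly between $N_e$ and N is normalised by L.

**Claim.** *N is nonabelian, and is the unique minimal normal subgroup of both G and G⁺.*

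*Proof.* By (1), N is not regular on Δ, so $C_{G^+}(N)=1$. Hence $C_G(N)$ is a normal subgroup of G of order at most 2. It is too small to be edge-transitive, so it is trivial. Therefore $N=T_1\times\dots\times T_k$ is nonabelian and is the unique minimal normal subgroup of G. It remains to show that G⁺ is transitive on the factors $T_i$.

If not, then |G : G⁺| = 2 and N = M₁ × M₂, where the $M_i$ are normal in G⁺ and interchanged by G. They centralise each other, so both are regular on Δ. Writing n = |Δ|, we get $|M_i|=|N_v|=n$.

Let $K_i$ be the projection of $N_e$ to $M_i$. Then K₁ × K₂ contains $N_e$ and is normalised by L. It is proper in N, because $|K_i|\le|N_e|<n$ by (1). So $K_1\times K_2=N_e$ by (†).

Now $N_e$ fixes v, since N preserves the two halves. Hence $K_i\le(M_i)_v=1$. Thus $N_e=1$ and |E| = |N| = n², so Γ = $K_{n,n}$, a contradiction. ∎

By the Claim, neither action has type HA, HS or HC. If k = 1, both have type AS, and case (2) or (3) holds.

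Assume k ≥ 2. Since $N_v\ne1$, the type of G⁺ on Δ is PA, SD or CD. There are three possibilities for the edge action.

### X = PA

Here $N_e=R_1\times\dots\times R_k$ with $1<R_i<T_i$. Applying (†) to the normaliser of $N_e$ in N shows that R₁ is self-normalising in T₁. If |R₁| = 2, then R₁ is therefore a Sylow 2-subgroup of T₁. But the order of a nonabelian simple group is never twice an odd number.

So |R₁| > 2. As R₁ preserves {u, v}, it follows that $T_1\cap N_v\ne1$. This excludes SD and CD on Δ, and case (2) or (3) holds.

### X = TW

The normaliser of $T_i$ in L induces all inner automorphisms of $T_i$. So does its normaliser in $G_{uv}$, because $|L:G_{uv}|=2$ and Inn($T_i$) has no subgroup of index 2. Since $G_{uv}$ normalises $N_v$, the projection of $N_v$ to $T_i$ is normal in $T_i$. This excludes PA on Δ, and case (5) holds.

### X = SD or CD

Choose coordinates so that $N_e=D(\mathcal P)$. This group is perfect, so it fixes u and v, and $N_e=N_v\cap N_u$. By Scott's lemma, $N_v=D(\mathcal P_1)$ and $N_u=D(\mathcal P_2)$ with 𝒫₁ ∨ 𝒫₂ = 𝒫. By (1), 𝒫₁ ≠ 𝒫₂.

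The group $G^+=NG_v=NG_u$ preserves both partitions, while g interchanges them. Hence g ∉ G⁺, and Γ is bipartite. Also 𝒫₁ has more than one part, since g moves it, so G⁺ has type CD on Δ.

Finally, $H=\mathbf N_G(N_v)$ preserves 𝒫₁, so $G_v\le H\le G^+$. By the Claim, $N_v$ is not normal in G⁺, so primitivity gives $H=G_v$. Thus Γ ≅ Cos(G, H, HgH) arises from the diagonal construction, and case (4) holds. ∎

*Credit.* Counts like (1) appear in [GL, Lemmas 6.4 and 6.8] and [Lu, Lemma 3.1]. The exclusion of |R₁| = 2 follows [GL, Lemma 6.14] and [Lu, Corollary 3.2]. The two partitions come from [GL, Proposition 6.5].

## 5. Proof of Theorem C

This section is needed only to show that case (5) cannot be deleted.

### A construction

Let T be a nonabelian simple group. Let P be a finite group with a core-free maximal subgroup Q of index k and a subgroup P⁺ of index 2. Put Q⁺ = Q ∩ P⁺. Suppose we have:

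- a homomorphism φ: Q → Aut(T) whose image contains Inn(T), and which does not extend to P;
- a subgroup R ≤ P⁺ containing Q⁺ as a maximal subgroup of index m ≥ 3;
- a homomorphism ψ: R → Aut(T) agreeing with φ on Q⁺.

The proof of [GL, Proposition 6.13], which excludes type TW, asserts that the existence of ψ forces φ to extend to ⟨Q, R⟩. This is the step that fails.

Form the twisted wreath product G = N ⋊ P, where

$$N=\{f:P\to T \mid f(xq)=f(x)^{\varphi(q)}\text{ for all }x\in P,\ q\in Q\},\qquad f^p(x)=f(px).$$

Under pointwise multiplication $N\cong T^k$, with one factor for each coset xQ. The group P permutes the factors faithfully and primitively. Hence $C_G(N)=1$, and N is the unique minimal normal subgroup of G.

**P is maximal in G.** This is standard (see [Ba]), and we include the argument. Let 1 ≠ J ≤ N be P-invariant. The group {f(1) : f ∈ J} is nontrivial and φ(Q)-invariant, so it equals T. Thus J is subdirect. As P is primitive on the factors, either J = N or J is a single strip. In the second case, the isomorphism f ↦ f(1) from J to T turns the action of P on J into an extension of φ. So J = N, as required.

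Consequently G is primitive of type TW on the cosets of P.

**The vertex stabiliser.** Since P = P⁺Q, restriction identifies N with the group of functions f: P⁺ → T satisfying $f(xq)=f(x)^{\varphi(q)}$ for q ∈ Q⁺. Put

$$K=\{f\in N\mid f(xr)=f(x)^{\psi(r)}\text{ for all }x\in P^+,\ r\in R\},$$

and let $H=\mathbf N_G(K)$ and G₀ = NP⁺.

An element of K is specified by freely choosing its value at one representative of each coset xR in P⁺. So K is a P⁺-invariant subdirect subgroup with k/m strips of length m.

A P⁺-invariant subgroup between K and N is subdirect, and its partition is a P⁺-invariant refinement of that of K. Since Q⁺ is maximal in R, the subgroup is K or N. Therefore KP⁺ is maximal in G₀. As K is not normal in N, we get H ∩ G₀ = KP⁺. In particular H ∩ N = K, so H is core-free.

If H ≤ Y ≤ G and Y does not contain G₀, then Y ∩ G₀ = KP⁺. So Y normalises Y ∩ N = K, and Y = H. Hence the action of G on the cosets of H is

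- primitive of degree |N : K|, if H ≰ G₀;
- biprimitive of degree 2|N : K|, with G⁺ = G₀, if H ≤ G₀.

**The graph.** Take g ∈ P ∖ P⁺. Then g² ∈ H, and ⟨H, g⟩ contains ⟨K, P⟩ = G. So Γ = Cos(G, H, HgH) is connected and G-arc-transitive. The stabiliser of the edge {H, Hg} contains P and is not G, so it equals P. Thus G is primitive of type TW on the $|T|^k$ edges.

The number of vertices is at least

$$|N:K|=|T|^{k-k/m}\ge|T|^{2k/3}>2|T|^{k/2}.$$

So the regular graph Γ is not complete bipartite. It is not a cycle either, since G is insoluble.

### Example (a)

Let P = (T × T) ⋊ ⟨σ⟩, where the involution σ swaps the coordinates. Let R = P⁺ = T × T and Q = {(t, t) : t ∈ T} × ⟨σ⟩. The diagonal is maximal in T × T, so Q is maximal in P. Every nontrivial normal subgroup of P contains T × T, so Q is core-free.

Let φ send $(t,t)\sigma^i$ to conjugation by t, and let ψ send (a, b) to conjugation by a. An extension of φ to P would kill σ, and hence T × T, which is impossible. So the construction applies, with k = m = |T|.

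Here K is the single strip consisting of the functions $f_t(a,b)=t^a$, for t ∈ T. The function $c(a,b)=a^{-1}b$ lies in N, and

$$f_t^{\,\sigma}(a,b)=f_t\big((b,a)\sigma\big)=t^b=f_t^{\,c}(a,b).$$

Hence σc⁻¹ ∈ H ∖ G₀. So G is primitive of type SD on the $|T|^{|T|-1}$ vertices, and the valency is 2|E|/|V| = 2|T|.

The group is the one called G(2, T) in [CGM]. The graph underlies the digraph of [GX, Construction 3.1], which was studied there for a different purpose.

### Example (b)

Let P = S₈ act on the projective line over 𝔽₇, and let P⁺ = A₈. The subgroup Q = PGL(2, 7) is maximal in P, of index k = 120 [At]. Take T = Q⁺ = PSL(2, 7), and let φ be the conjugation action of Q on T. It does not extend to P, because A₈ is simple and larger than Aut(T).

The group T preserves the extended binary quadratic residue code of length 8. This is the extended Hamming code, with automorphism group R = AGL(3, 2) ≤ A₈ [MS, Chapters 13 and 16]. Since T is simple of order |GL(3, 2)|, we have R = 2³ ⋊ T, with T irreducible on 2³. So T is maximal in R, of index m = 8. Let ψ be the projection R → T ≅ Inn(T).

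The construction applies, and K has 15 strips of length 8. Their partition is preserved by NH but not by G, which is primitive on the 120 factors. Hence NH = G₀. So G is biprimitive on the $2\cdot168^{105}$ vertices, G⁺ has type CD on each half, and the valency is $168^{15}$. ∎

**Remark.** These examples also contradict [Lu, Corollary 3.2], which relies on the exclusion of TW. However, type TW cannot arise in Lu's main theorem, which concerns 2-arc-transitive graphs. Inequality (1) and the projection argument for TW in Section 4 need no vertex-primitivity, and together they show that $N_v$ is insoluble. It is also normal in $G_v$ and semiregular on the neighbours of v. A semiregular normal subgroup of a finite 2-transitive group is abelian, so G is not 2-arc-transitive.
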